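\documentclass[reqno,11pt]{amsart}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\VV}{\mathbb V}
\newcommand{\UU}{\mathbb U}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\agl}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\smallskip\noindent\underline{\textbf{#1}}.}
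\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Reactive Polymers without Detailed Balance]{Global Existence for a Reactive Polymeric Fluid near Equilibrium without Detailed Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a two-species micro-macro model for a reactive polymeric fluid, with unrelated spring potentials and configuration-dependent rate coefficients. Liu, Wang and Zhang proved global existence for small $H^5$ data in one case of detailed balance, and left the case without detailed balance open. We show that small data give global solutions, with a bound linear in the data, if and only if the relaxation modulus of the steady state satisfies a condition of Penrose type. The data need only be small in critical Besov spaces, without configurational derivatives. The condition always holds under detailed balance. It also holds for Hookean springs with arbitrary constant rates and any stiffness ratio between the series and the parallel connection. In general it can fail, and we exhibit nonlinearly unstable rest states.

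\vspace*{5pt}
\noindent\textit{Keywords}: Global existence; Viscoelastic fluids; Detailed balance; Critical spaces; Instability.

\noindent\textit{2020 Mathematics Subject Classification}: 35A01, 35B35, 35Q84, 76A10, 82D60
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a wormlike micellar solution the chains are stretched by the flow, and they also break and recombine. Wang, Zhang and Liu \cite{WZL} described this by two species of dumbbells subject to the reaction $A\rightleftharpoons 2B$. For $x,q\in\R^3$, the velocity $u(t,x)$, the pressure $\Pi(t,x)$ and the distributions $\Psi=(\Psi_A,\Psi_B)(t,x,q)$ solve
\begin{equation}\label{sys}
\begin{cases}
\p_tu+u\cdot\nabla_xu+\nabla_x\Pi=\mu\Delta_xu+\lambda\dv_x\tau(\Psi),\qquad \dv_xu=0,\\[2pt]
\p_t\Psi+u\cdot\nabla_x\Psi+\nabla_q\cdot(\nabla_xu\,q\,\Psi)=\N(\Psi):=L\Psi+\nu\,(k_1\Psi_A-k_2\Psi_B^2).
\end{cases}
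\end{equation}
Here $\mu,\lambda>0$, $\nu=(-1,2)$, and
\[
(L\Psi)_\alpha=\nabla_q\cdot(\nabla_q\Psi_\alpha+\Psi_\alpha\nabla_qU_\alpha),\qquad
\tau(\Psi)=\sum_{\alpha=A,B}\int\nabla_qU_\alpha\otimes q\,\Psi_\alpha\dd q .
\]
The total concentration $n=\mm(\Psi):=\int(2\Psi_A+\Psi_B)\dd q$ is transported by the flow. The free energy law behind the model relies on \emph{detailed balance}:
\begin{equation}\label{db}
k_1e^{-U_A}\big/\big(k_2e^{-2U_B}\big)\quad\text{is independent of }q .
\end{equation}

\head{Brief reviews}
For one species, global existence near equilibrium was proved by Lin--Liu--Zhang \cite{LLZ}; see \cite{JLZ,DLY} for compressible flows. Besov space theories for the Oldroyd-B and FENE models are in \cite{CM,LY}.

The closest work is that of Liu--Wang--Zhang \cite[Theorem 1.1]{LWZ}. They construct global classical solutions of \eqref{sys} when
\[
U_A=2U_B,\qquad k_1=k_2=1,\qquad n\equiv1,
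\]
and the perturbation is small in $H^s_{x,q}$, $s\ge5$, with small first moments and small relative entropy. For Hookean springs $U_\alpha=\frac12H_\alpha|q|^2$ this is the parallel connection $H_A=2H_B$. In \cite[\S2.3]{LWZ} they raise the problem of a non-constant ratio $k_2/k_1$, motivated by the series connection $H_B=2H_A$ of the Vasquez--Cook--McKinley model \cite{VCM}. They also record as open the case where \eqref{db} fails. We know of no later result on these questions.

Two other lines of work are relevant. Chipot--Hilhorst--Kinderlehrer--Olech \cite{CHKO} proved $L^1$ contraction for cooperative drift-diffusion-reaction systems without a fluid, and convergence to a steady state when one exists. For fluids with a prescribed memory kernel, the stability of rest has been studied since Joseph \cite{Jo} and Slemrod \cite{Sl}, typically for monotone or convex kernels. Here the kernel is determined by a nonlinear stationary problem, and it need not even be positive.

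\head{Equilibrium and linearized system}
We assume that $U_A,U_B$ and $k_1,k_2>0$ are smooth, and that for some $m\ge2$, $c_U>0$ and all $j\ge0$,
\begin{equation}\label{asmp}
q\cdot\nabla U_\alpha\ge c_U|q|^m-C,\qquad |\nabla^jU_\alpha|\le C_j\agl q^{m-j},\qquad |\nabla^jk_i|\le C_j\agl q^{-j},
\end{equation}
where $\agl q=(1+|q|^2)^{1/2}$. No relation such as \eqref{db} is imposed.

By Proposition \ref{prop:steady}, for each $n>0$ there is exactly one positive solution $M^n$ of $\N(M^n)=0$ with $\mm(M^n)=n$. It is in general not a pair of Maxwellians. Fix $\bar n>0$ and put $M=M^{\bar n}$. For a matrix $\kappa$, define
\[
\cL\psi=L\psi+\nu(k_1\psi_A-2k_2M_B\psi_B),\qquad \Theta\kappa=-\nabla_q\cdot(\kappa qM),\qquad \G(t)\kappa=\tau(e^{t\cL}\Theta\kappa).
\]
The \emph{relaxation modulus} $\G$ decays exponentially. The linearization of \eqref{sys} at $(0,M)$, with the history $\Psi_0=M$, is
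\begin{equation}\label{lin}
\p_tv-\mu\Delta v-\lambda\PP\dv(\G*\nabla v)=g,\qquad\dv v=0,\qquad v(0)=v_0,
\end{equation}
with $g=0$. Here $\PP=I-\QQ$ is the Leray projector and $*$ is convolution on $\R_+$. For $\xi\ne0$ let $P_\xi$ be the projection onto $\xi^\perp$, and set
\[
G(t,\xi)a=|\xi|^{-2}P_\xi\big(\G(t)[P_\xi a\otimes\xi]\big)\xi,\qquad
S(z,\xi)=z|\xi|^{-2}+\mu+\lambda\widehat G(z,\xi),
\]
where $\widehat G$ is the Laplace transform in $t$. In analogy with the Penrose condition of plasma physics (see \cite{MV}), we introduce the condition
\begin{equation}\label{S}\tag{S}
\sup\big\{|S(z,\xi)^{-1}|:\ \re z>0,\ \xi\ne0\big\}<\infty .
\end{equation}
A \emph{growing mode} is a pair $(z,\xi)$ with $\re z>0$, $\xi\neq 0$ and $\det S(z,\xi)=0$.

\subsection{Statement of main results}

\head{Notations}
Fix $3<p<6$ and $0<\vartheta<\vartheta_0:=c_U/(4m)$, and let $w=e^{\vartheta\agl q^m}$. The spaces $X$ and $V$ of pairs of functions of $q$ are given by
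\[
\|\psi\|_X=\|w\psi\|_{L^2},\qquad \|\psi\|_V=\|\nabla\psi\|_X+\|\agl q^{m-1}\psi\|_X .
\]
We use the same norms for single components, and put $X_0=X\cap\ker\mm$. In the variable $x$ we use the critical spaces $\B^{-1}=\dot B^{3/p-1}_{p,1}$ and $\B^0=\dot B^{3/p}_{p,1}$. For $T\le\infty$, $\VV_T$ is the space of continuous $\B^{-1}$-valued functions with
\[
\|u\|_{\VV_T}=\sup_{t\le T}\|u(t)\|_{\B^{-1}}+\int_0^T\|(\p_tu,\nabla^2u)\|_{\B^{-1}}\dd t<\infty .
\]

By a \emph{solution} we mean that, on bounded time intervals, $u\in\VV_T$, $\Pi\in L^1_t\B^0$, the fluid equations hold, and $\Psi$ solves the kinetic equation along each trajectory of $u$. The latter is understood in distributions and in the class $L^\infty_tX\cap L^2_tV$, for some positive value of $\vartheta$.

We call the model \emph{isotropic} if $\tau(M^n)$ is a multiple of $I$ for all $n$. This is the case under \eqref{db}, and also whenever $U_\alpha$ and $k_i$ are radial. Data are \emph{admissible} if $u_0\in\B^{-1}$, $\dv u_0=0$, $\Psi_0\ge0$ and $\Psi_0-M\in\B^0(X)$. For a non-isotropic model we also require $\mm(\Psi_0)\equiv\bar n$. We write
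\[
\mathcal E_0=\|u_0\|_{\B^{-1}}+\|\Psi_0-M\|_{\B^0(X)} .
\]

\head{Main results}

\begin{theorem}[Global existence]\label{thm:main}
Under \eqref{asmp}, the following are equivalent.
\begin{enumerate}
\item Condition \eqref{S} holds.
\item There are $\eps,C>0$ such that all admissible data with $\mathcal E_0\le\eps$ generate a unique global solution of \eqref{sys}, and, with $n=\mm(\Psi)$,
\begin{equation}\label{main}
\|u\|_{\VV_\infty}+\|\tau(\Psi-M^n)\|_{(L^1\cap L^\infty)(\R_+;\B^0)}+\|\sqrt w\,(\Psi-M^n)\|_{(L^1\cap L^\infty)(\R_+;L^\infty_xL^2_q)}\le C\mathcal E_0 .
\end{equation}
\end{enumerate}
In this case, for $\eps$ small, $\Psi\ge0$, and $\|u\|_{\B^{-1}}+\|\Psi-M^n\|_{L^\infty_xL^2_q}\to0$ as $t\to\infty$. If moreover $\nabla_x^j(u_0,\Psi_0)\in\B^{-1}\times\B^0(X)$ for $1\le j\le l$, with no smallness, then $\nabla_x^ju$ is bounded in $\B^{-1}$ for $j\le l$. For $l\ge3$ the solution is classical for $t>0$.
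\end{theorem}

\begin{theorem}[Stable regimes]\label{thm:stable}
Condition \eqref{S} holds for all $\mu,\lambda,\bar n>0$ in each of the following cases.
\begin{enumerate}
\item Detailed balance \eqref{db} holds.
\item $U_\alpha=\frac12H_\alpha|q|^2$ with $\frac12H_B\le H_A\le2H_B$, and $k_1,k_2$ are any positive constants.
\end{enumerate}
\end{theorem}

\begin{theorem}[Instability]\label{thm:unstable}
Suppose that there is a growing mode. Then there are a divergence-free Schwartz field $v_0$, a number $\delta>0$, and sequences $\eps_j\to0$, $T_j\to\infty$, such that the solution with data $(\eps_jv_0,M)$ exists on $[0,T_j]$ and $\|u(T_j)\|_{L^p}\ge\delta$.

For any $\bar n>0$, growing modes exist for all large $\lambda/\mu$ in the following cases.
\begin{enumerate}
\item $U_\alpha=\frac12H_\alpha|q|^2$ with $H_A\ne2H_B$, $k_1=Kk(|q|)$ and $k_2=K$. Here $k>0$ satisfies \eqref{asmp}, $(2H_B-H_A)k$ is nondecreasing and not constant, and $K$ is large.
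\item $k_1,k_2$ are any given positive constants, and $U_A,U_B$ are suitable smooth radial potentials with $\nabla U_A=2\nabla U_B=2q$ outside a ball.
\end{enumerate}
\end{theorem}

\begin{remark}
The setting of \cite{LWZ} is a special case of \eqref{db}. For potentials satisfying \eqref{asmp}, Theorems \ref{thm:main} and \ref{thm:stable}(1) remove the constraint $n\equiv1$, the conditions on entropy and moments, and all derivatives in $q$. Smallness in $H^s_x\times H^{s+1}_x(X)$ for one $s>1/2$ suffices. In Theorem \ref{thm:stable}(2), detailed balance fails unless $H_A=2H_B$. Thus the series connection is stable for all constant rates, whereas fast breakage that increases with the extension can destabilize it. Theorem \ref{thm:unstable}(2) shows that the hypothesis $U_A=2U_B$ of \cite{LWZ} cannot simply be dropped, even on a compact set.
\end{remark}

\begin{remark}
The hypotheses of \cite{LWZ} also allow potentials that are not of the polynomial type \eqref{asmp}; we do not treat those. We do not decide \eqref{S}, for large $\lambda/\mu$, for Hookean springs with constant rates and $H_A/H_B\notin[\frac12,2]$. If \eqref{S} fails without a growing mode, we prove only that statement (2) of Theorem \ref{thm:main} fails.
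\end{remark}

\subsection{Strategy of the proof}
The energy method of \cite{LLZ,LWZ} rests on a cancellation between the stress and the stretching term. Without \eqref{db} this cancellation is lost. We replace it by four steps.
\begin{enumerate}
\item The operator $\cL$ generates a positive, mass-preserving semigroup. Perron--Frobenius theory gives the steady states and a spectral gap.
\item Along a trajectory, the stress is a smooth functional of the history of $\nabla u$. Since $\nabla u$ is only integrable in time, we first remove the stretching term by a damped version of the classical substitution $q\mapsto Fq$.
\item The Paley--Wiener theorem turns \eqref{S} into $L^1$ maximal regularity for \eqref{lin}. We conclude by the implicit function theorem in the Lagrangian setting of Danchin--Mucha \cite{DM}.
\item For Hookean springs, $\widehat G$ is a matrix element of the resolvent of a non-reversible switching diffusion. Riccati inequalities for the stationary flux confine its numerical range to a fixed sector, uniformly in the rates. This yields $\re\widehat G>0$.
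\end{enumerate}

\subsection{Organization of the paper}
Section \ref{sec:pre} constructs the steady states and collects facts on Besov spaces. Section \ref{sec:apriori} contains the microscopic and macroscopic estimates. In Section \ref{sec:global} we prove Theorem \ref{thm:main} and the first part of Theorem \ref{thm:unstable}. Section \ref{sec:verify} proves Theorem \ref{thm:stable} and constructs the growing modes.

\section{Preliminaries and Lemmas}\label{sec:pre}

\subsection{The kernel structure and the steady states}
We use the triple $V\subset X\subset V'$, in which the embeddings are compact. Put $W=\ln w$ and $f=w\psi$. By \eqref{asmp} and $\vartheta<\vartheta_0$, componentwise,
\begin{equation}\label{garding}
-\agl{L\psi,\psi}_X=\int|\nabla f|^2+\big(\nabla U_\alpha\cdot\nabla W-|\nabla W|^2-\tfrac12\Delta U_\alpha\big)f^2\ge c\|\psi\|_V^2-C\|\psi\|_X^2 .
\end{equation}
The inequalities of H\"older and Sobolev give
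\begin{equation}\label{prod}
\|\phi\psi\|_{V'}\ls\|w\phi\psi\|_{L^{6/5}}\ls\|\phi\|_{L^2}\|\psi\|_V .
\end{equation}
For $0\le g\in L^2(\R^3)$, $g\ne0$, let $\cL_g\psi=L\psi+\nu(k_1\psi_A-k_2g\psi_B)$. Since $\|w\psi\|_{L^4}^2\le\epsilon\|\psi\|_V^2+C_\epsilon\|\psi\|_X^2$ for every $\epsilon>0$, the operator $\cL_g$ also satisfies the inequality in \eqref{garding}. It therefore generates an analytic semigroup on $X$ and has compact resolvent. The semigroup preserves $\mm$.

\begin{lemma}\label{lem:PF}
The kernel of $\cL_g$ is spanned by an a.e.\ positive element that does not depend on $\vartheta$. On $X_0$ we have $\|e^{t\cL_g}\|\le Ce^{-ct}$.
\end{lemma}

\begin{proof}
The off-diagonal coefficients of $\cL_g$ are nonnegative, so the semigroup is positive by the Beurling--Deny criterion. If it leaves $L^2(\Omega_A)\times L^2(\Omega_B)$ invariant, then multiplication by $(1_{\Omega_A},1_{\Omega_B})$ preserves $V$. Hence each $\Omega_\alpha$ is null or conull. The two couplings are nontrivial, so both sets are of the same kind. For a positive semigroup given by a form, this implies that $T=e^{\cL_g}$ maps nonzero nonnegative elements to a.e.\ positive ones \cite[\S2.2]{Ou}.

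Let $\cL_g\psi=z\psi$ with $\re z\ge0$ and $\psi\neq0$. Then $|\psi|\le|T\psi|\le T|\psi|$, and the outer terms have equal mass. So $|T\psi|=T|\psi|$, which forces $\psi$ to have constant phase. Thus $\mm(\psi)\ne0$ and $z=0$. Consequently the spectrum on $X_0$ lies in $\{\re z<0\}$, and analyticity gives the decay. Zero is an eigenvalue, because the range of $\cL_g$ lies in $X_0$. The kernel meets $X_0$ trivially, so it is one-dimensional. As the spaces are nested, it does not depend on $\vartheta$.
\end{proof}

\begin{proposition}\label{prop:steady}
For each $n>0$ there is a unique $M^n\in V$ with $M^n\ge0$, $\N(M^n)=0$ and $\mm(M^n)=n$. It is smooth and positive, and all its derivatives are $O(e^{-\vartheta\agl q^m})$ for every $\vartheta<\vartheta_0$. The map $n\mapsto M^n\in V$ is smooth.
\end{proposition}

\begin{proof}
Let $\psi\in\ker\cL_g$ have mass $n$. We integrate the equation against $(2,1)w$, which is allowed because $\psi\in V$ for a larger $\vartheta$. The reaction terms cancel, and $\Delta w-\nabla U_\alpha\cdot\nabla w\le C-w$. Hence $\|w\psi\|_{L^1}\le Cn$, and by interpolation $\|w\psi_\alpha\|_{L^{6/5}}\ls\|\psi_\alpha\|_V^{1/5}$. Here and below the constants are locally uniform in $n$ and independent of $g$.

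Now test each equation with $\psi_\alpha$ in $X$ and drop the loss terms. By \eqref{garding} and \eqref{prod},
\[
\|\psi_B\|_V\ls\|\psi_B\|_V^{1/5}+\|\psi_A\|_V^{1/5},\qquad
\|\psi_A\|_V\ls\|\psi_A\|_V^{1/5}+\|g\|_{L^2}\|\psi_B\|_V .
\]
It follows that
\begin{equation}\label{sublin}
\|\psi_B\|_V\ls1+\|g\|_{L^2}^{1/4},\qquad\|\psi_A\|_V\ls1+\|g\|_{L^2}^{5/4}.
\end{equation}
For $0<\epsilon<1$, send $g\ge0$ to the $B$-component of the element of mass $n$ in $\ker\cL_{g+\epsilon/w}$. By \eqref{sublin} this map preserves the nonnegative part of a large ball of $L^2$, and it is compact. It is continuous by Lemma \ref{lem:PF}. Schauder's theorem gives fixed points, bounded in $V$ uniformly in $\epsilon$. A limit as $\epsilon\to0$ is a steady state $M^n\ge0$ of mass $n$. We have $M^n_B\ne0$, since otherwise $k_1M^n_A=0$ as well.

The difference of two steady states $M^n,\tilde M^n$ lies in $X_0\cap\ker\cL_{M^n_B+\tilde M^n_B}$, so it vanishes. Lemma \ref{lem:PF} with $g=M^n_B$ shows that $M^n\in V$ for all $\vartheta<\vartheta_0$. Elliptic regularity, with an arbitrarily small loss in $\vartheta$ at each step, gives the bounds on derivatives. The strong maximum principle gives positivity.

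By \eqref{sublin}, compactness and uniqueness, $n\mapsto M^n$ is continuous in $X$. By \eqref{garding} and \eqref{prod} it is then continuous in $V$. The derivative of $(\N,\mm):V\to(V'\cap\ker\mm)\times\R$ at $M^n$ is $(\cL_{2M^n_B},\mm)$, which is invertible. The inverse function theorem gives smoothness in $n$.
\end{proof}

In particular $\cL=\cL_{2M_B}$ is exponentially stable on $X_0$, and $\Theta\kappa\in X_0$ lies in the domain of every power of $\cL$. So $\G$ and all its derivatives decay exponentially.

\subsection{Besov spaces}
For a Banach space $Y$, the space $\B^0(Y)$ consists of the $f\in C_0(\R^3;Y)$ with
\[
\|f\|_{\B^0(Y)}=\|f\|_{L^\infty}+\int\|f(\cdot+h)-f\|_{L^p}\,|h|^{-3-3/p}\dd h<\infty .
\]
For $Y=\R$ this is equivalent to the usual norm. We use the following facts for $3<p<6$; see \cite{BCD,DM}.
\begin{itemize}
\item Multiplication is bounded from $\B^0\times\B^j$ to $\B^j$ for $j=0,-1$. The projector $\PP$ is bounded on both spaces, and $\|\nabla f\|_{\B^{-1}}\sim\|f\|_{\B^0}$.
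\item $\|v\|_{\VV_T}\ls\|v(0)\|_{\B^{-1}}+\|\p_tv-\mu\Delta v\|_{L^1(0,T;\B^{-1})}$, uniformly in $T$.
\item Composition with a measure-preserving bi-Lipschitz map is bounded on $\B^0$ and on $\B^{-1}$.
\end{itemize}

\begin{lemma}\label{lem:comp}
Let $\mathfrak g$ be a smooth map between Banach spaces, defined near $0$, with $\mathfrak g(0)=0$. Then $f\mapsto\mathfrak g\circ f$ is smooth near $0$ between the corresponding spaces $\B^0$. If $\mathfrak g(a,Z)$ is smooth near $0$ and $\mathfrak g(a,0)=0$, then $(a,(Z_k)_k)\mapsto(\mathfrak g(a,Z_k))_k$ is smooth near $0$ from $\B^0\times\ell^1(\B^0)$ to $\ell^1(\B^0)$.
\end{lemma}

\begin{proof}
The above norm, extended to bounded functions, is submultiplicative under bounded bilinear maps. It is also bounded under composition with bounded Lipschitz maps. The closed convex hull of the range of $f$ is compact, so every derivative of $\mathfrak g$ is bounded and Lipschitz near it. Applying these two facts to Taylor's formula with integral remainder proves the first claim.

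For the second, write $\mathfrak g(a,Z)=\tilde{\mathfrak g}(a,Z)Z$ with $\tilde{\mathfrak g}=\int_0^1D_Z\mathfrak g(a,tZ)\dd t$. The union of the ranges of the $(a,Z_k)$ is relatively compact. So the same argument shows that $\tilde{\mathfrak g}(a,Z_k)-\tilde{\mathfrak g}(0,0)$ depends smoothly on $(a,(Z_k))$ in $\ell^\infty(\B^0)$.
\end{proof}

\section{The A-Priori Estimates}\label{sec:apriori}

\subsection{Estimates for the microscopic equations}
Along a trajectory with label $y$, the kinetic equation reads
\begin{equation}\label{micro}
\p_t\Psi+\nabla_q\cdot(\kappa(t,y)q\Psi)=\N(\Psi),\qquad\Psi(0)=\Psi_0(y).
\end{equation}
We allow any matrix $\kappa$, not necessarily trace-free. The mass $n_0(y)=\mm(\Psi_0(y))$ is conserved. Define $F$ and $\Phi$ by
\[
\p_tF=\kappa F-(F-I),\quad F(0)=I,\qquad\Phi=T_F\Psi:=\det F\;\Psi(t,Fq).
\]
Testing \eqref{micro} with $\varphi(F^{-1}q)$ shows that it is equivalent to $\p_t\Phi=\N_F(\Phi)$, where
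\begin{equation}\label{twist}
\N_F(\Phi)=T_F\N(T_F^{-1}\Phi)+\nabla_q\cdot\big((F^{-1}-I)q\,\Phi\big).
\end{equation}
Explicitly,
\begin{align*}
\N_F(\Phi)_\alpha={}&\nabla_q\cdot\Big(F^{-1}F^{-T}\nabla_q\Phi_\alpha+\big(F^{-1}\nabla U_\alpha(Fq)+(F^{-1}-I)q\big)\Phi_\alpha\Big)\\
&+\nu_\alpha\Big(k_1(Fq)\Phi_A-\frac{k_2(Fq)}{\det F}\Phi_B^2\Big).
\end{align*}
The matrix $\kappa$ no longer appears. Put
\[
Z=(F-I,\Phi-M^{n_0})\in\mathcal Z:=\R^{3\times3}\times X_0,\qquad\Sigma=\tau(\Psi-M^{n_0}).
\]

\begin{proposition}\label{prop:micro}
For $(\Psi_0-M,\kappa)$ small in $\B^0(X)\times L^1(\R_+;\B^0)$, equation \eqref{micro} has a unique solution for every $y$. It is nonnegative if $\Psi_0$ is. The map
\[
(\Psi_0-M,\kappa)\longmapsto(Z,\Sigma)\in(L^1\cap C_0)\big([0,\infty);\B^0(\mathcal Z)\times\B^0\big)
\]
is smooth and vanishes at the origin, where $D_\kappa\Sigma\,\kappa=\G*\kappa$.
\end{proposition}

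\begin{proof}
\emph{Step 1: one label, unit time.} Let $\mathbb E=L^2(0,1;V)\cap H^1(0,1;V')\subset C([0,1];X)$. By \eqref{asmp}, every $F$-derivative of the drift in $\N_F$ is $O(\agl q^{m-1})$, and every $F$-derivative of the other coefficients is bounded. With \eqref{prod}, this shows that
\[
(F,\Phi)\mapsto(\p_t\Phi-\N_F(\Phi),\Phi(0))
\]
is smooth near $(I,M)$ from $C([0,1])\times\mathbb E$ to $L^2(0,1;V')\times X$. Its $\Phi$-derivative at that point is $\phi\mapsto(\p_t\phi-\cL\phi,\phi(0))$. This is an isomorphism by \eqref{garding} and Lions' theorem.

The function $F\in C([0,1])$ depends smoothly on $F(0)$ and on $\kappa\in L^1(0,1)$. The stress $\sum_\alpha\int\nabla U_\alpha(Fq)\otimes Fq\,\Phi_\alpha\dd q$ is smooth in $(F,\Phi)$. The implicit function theorem thus gives a smooth map
\begin{equation}\label{unit}
(n_0,Z(0),\kappa)\mapsto(Z,\Sigma)\in C([0,1];\mathcal Z\times\R^{3\times3})
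\end{equation}
near $(\bar n,0,0)$. It vanishes when $Z(0)=0$ and $\kappa=0$, for every $n_0$.

For $F$ near $I$, the linear part of $\N_F$ satisfies \eqref{garding} for all smaller values of $\vartheta$ too. Uniqueness in our class of solutions then follows from Gronwall's lemma and the bound $\|\Phi_B^2-\tilde\Phi_B^2\|_{V'}\ls\|\Phi+\tilde\Phi\|_V\|\Phi-\tilde\Phi\|_X$. Testing with the negative parts gives in the same way
\[
\tfrac{\mathrm d}{\mathrm dt}\|\Phi^-\|_X^2\ls(1+\|\Phi\|_V^2)\|\Phi^-\|_X^2,
\]
since the gain term in the equation for $\Phi_A$ is nonnegative. So nonnegativity is preserved.

\emph{Step 2: linearization.} Let $(E,\phi)$ be the variation of $Z$ at $(\bar n,0,0)$, with $n_0$ fixed. The derivative of $T_F^{-1}M$ at $F=I$ is $\Theta E$. Hence \eqref{twist} gives
\[
\p_tE+E=\kappa,\qquad\p_t\phi=\cL\phi+\cL\Theta E+\Theta E .
\]
Therefore $\psi=\phi+\Theta E$ solves $\p_t\psi=\cL\psi+\Theta\kappa$, and the variation of $\Sigma$ is $\tau(\psi)$. Let $\mathcal T(n_0,Z(0),\kappa)=Z(1)$. In the variables $(E,\psi)$ we have $D_Z\mathcal T(\bar n,0,0)=\operatorname{diag}(e^{-1},e^{\cL})$. By Lemma \ref{lem:PF}, its powers decay exponentially on $\mathcal Z$.

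\emph{Step 3: all labels and times.} Put $\kappa_k=\kappa(k+\cdot)$ on $(0,1)$. By Minkowski's inequality, $L^1(\R_+;\B^0)$ embeds in $\ell^1(\B^0(L^1(0,1)))$. We must solve
\[
Z_0=(0,\Psi_0-M^{n_0}),\qquad Z_{k+1}=\mathcal T(n_0,Z_k,\kappa_k)\quad(k\ge0).
\]
By Lemma \ref{lem:comp} this is a smooth equation in $\ell^1(\B^0(\mathcal Z))$. By Step 2 its linearization in $(Z_k)$ is invertible. So $(Z_k)$ is a smooth function of $(\Psi_0,\kappa)$. Now apply Lemma \ref{lem:comp} to \eqref{unit}, and use the embedding $\B^0(C([0,1];Y))\subset C([0,1];\B^0(Y))$. The formula for $D_\kappa\Sigma$ follows from Step 2.
\end{proof}

For $F$ near $I$ we have $w(Fq)\ls w(q)^{3/2}$. The mean value theorem applied to $T_F^{-1}M^{n_0}$ then gives
\begin{equation}\label{untwist}
\|\sqrt w\,(\Psi-M^{n_0})\|_{L^2_q}\ls\|Z\|_{\mathcal Z}.
\end{equation}

\subsection{Estimates for the linearized fluid equation}
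Let $\sigma_*\ge0$ be the supremum of $\re z$ over the growing modes, with $\sigma_*=0$ if there are none. It is finite, because $\widehat G\to0$ uniformly as $\re z\to\infty$.

\begin{proposition}\label{prop:lin}
Let $v_0$ and $g$ be divergence-free, and put $d(t)=\|v_0\|_{\B^{-1}}+\|g\|_{L^1(0,t;\B^{-1})}$. Then \eqref{lin} has a unique solution, and the following hold uniformly in $t$.
\begin{enumerate}
\item If \eqref{S} holds, then $\|v\|_{\VV_t}\ls d(t)$.
\item For every $\beta>\sigma_*$, $\ \|v\|_{\VV_t}\ls_\beta\sum_{0\le k\le t}e^{\beta k}d(t-k)$, where $k$ runs over integers.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v_h$ solve the heat equation with the same data. Put $\rho=|\xi|^2$ and $h_\rho(t)=\mu\rho e^{-\mu\rho t}$. After Fourier transform in space, \eqref{lin} becomes
\[
\big(\delta_0+\tfrac\lambda\mu h_\rho*G(\cdot,\xi)\big)*v=v_h .
\]
Let $\mathcal W_\beta$ be the convolution algebra of matrices with entries in $\mathbb C\delta_0\oplus L^1(\R_+;e^{-\beta t}\dd t)$. The Paley--Wiener theorem \cite[Ch.~2, Theorem 4.1]{GLS} states that $\delta_0+K$ is invertible in $\mathcal W_\beta$ if and only if $\det(I+\widehat K(z))\ne0$ for $\re z\ge\beta$. Here $I+\widehat K=\rho S/(z+\mu\rho)$. We show that the inverse $\mathcal R(\xi)$ is uniformly bounded, in $\mathcal W_0$ in case (1) and in $\mathcal W_\beta$ in case (2).

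For $\rho$ in a compact subset of $(0,\infty)$ this follows from continuity. As $\rho\to\infty$, $h_\rho*G\to G$ in $L^1$. So we need $\mu+\lambda\widehat G$ to be invertible on the closed half-plane. In case (1) this is a limit of \eqref{S}. In case (2) it follows from Hurwitz's theorem and $\beta>\sigma_*$.

As $\rho\to0$, in case (2) we have $h_\rho\to0$ in $\mathcal W_\beta$. In case (1), $\|h_\rho*G-h_\rho G_0\|_{L^1}\to0$, where $G_0=\widehat G(0,\xi)$. The inverse of $\delta_0+\frac\lambda\mu h_\rho G_0$ is
\[
\delta_0-\lambda\rho G_0e^{-\rho(\mu+\lambda G_0)t}.
\]
Taking $z=\rho\zeta$ and $\rho\to0$ in \eqref{S} shows that $\zeta+\mu+\lambda G_0$ is invertible for $\re\zeta\ge0$. So this inverse is bounded in $\mathcal W_0$, uniformly in $\rho$ and in the direction of $\xi$. This proves the bound on $\mathcal R$.

The functions $(\rho\p_\rho)^jh_\rho$ are bounded in $L^1$, and $G$ is smooth and homogeneous of degree $0$ in $\xi$. Differentiating the inverse gives $\|\nabla_\xi^j\mathcal R(\xi)\|\le C_j|\xi|^{-j}$ for all $j$. Hence the dyadic pieces of $\mathcal R$ have kernels bounded in $L^1(\R^3;\mathcal W_0)$, respectively in $L^1(\R^3;\mathcal W_\beta)$. Young's inequality and the heat estimate now bound $\nabla^2v$ in $L^1(0,t;\B^{-1})$. In case (2) we first split the kernels over the intervals $[k,k+1)$. The equation gives the remaining norms.
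\end{proof}

\section{Completion of the Proof for Global Existence}\label{sec:global}

\subsection{The Lagrangian system}
Let $\eta$ be the flow of $u$ and $v=u\circ\eta$. Then $\eta=y+\int_0^tv$. Put $\mathcal A=\operatorname{adj}\nabla\eta$ and $\kappa=\nabla v\,\mathcal A$. For admissible data, $\tau(M^{n_0}-M)=\pi_0I$ with $\pi_0\in\B^0$. Put $\varpi=\Pi\circ\eta-\lambda\pi_0$. The fluid equations become
\begin{equation}\label{lag}
\p_tv=\dv\big[(\mu\kappa+\lambda\Sigma-\varpi I)\mathcal A^T\big],\qquad\dv(\mathcal Av)=0,\qquad v(0)=u_0 .
\end{equation}

Conversely, let $v$ be a small solution of \eqref{lag} in $\VV_T$. By Piola's identity,
\[
\dv(\mathcal Av)=\operatorname{tr}(\nabla v\,\mathcal A)=\p_t\det\nabla\eta .
\]
So $\eta$ is a measure-preserving $C^1$ diffeomorphism with $\nabla\eta$ close to $I$ in $\B^0$. By the product and composition laws, $u=v\circ\eta^{-1}$ gives a solution of \eqref{sys}, and $\|u\|_{\VV_T}\sim\|v\|_{\VV_T}$; see \cite{DM}.

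Let $\UU_T=\VV_T\times L^1(0,T;\B^0)$ and $\DD_T=\PP\B^{-1}\times\QQ\VV_T\times L^1(0,T;\B^{-1})$. For $Y=(v,\varpi)\in\UU_T$, define
\[
\F(Y;\Psi_0)=\Big(\PP v(0),\ \QQ(\mathcal Av),\ \p_tv-\dv\big[(\mu\kappa+\lambda\Sigma-\varpi I)\mathcal A^T\big]\Big).
\]
Here $\Sigma$ is given by Proposition \ref{prop:micro}, with $\kappa$ extended by zero. Then \eqref{lag} reads $\F=(u_0,0,0)$.

The map $\F$ is smooth near $(0;M)$ with values in $\DD_T$, with bounds independent of $T\le\infty$. For the third component this follows from Proposition \ref{prop:micro}, because $\B^0$ is an algebra and $\mathcal A-I$ is a polynomial in $\int_0^t\nabla v\in L^\infty\B^0$. For the second, use
\[
\p_t(\mathcal Av)=\mathcal A\p_tv+\p_t\mathcal A\,v\in L^1\B^{-1},\qquad\dv(\mathcal Av)=\operatorname{tr}\kappa\in L^1\B^0 .
\]
The derivative at $(0;M)$ is
\[
\F_0Y=\big(\PP v(0),\ \QQ v,\ \p_tv-\mu\Delta v-\lambda\dv(\G*\nabla v)+\nabla\varpi\big).
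\]
To invert $\F_0$, note that $\QQ v$ is prescribed, $\PP v$ solves \eqref{lin}, and $\nabla\varpi$ is read off from the last component. So $\F_0^{-1}$ obeys the estimates of Proposition \ref{prop:lin}, with $\UU_t$ and $\DD_t$ norms. The remainder $\mathcal Q=\F-\F_0$ satisfies, for small arguments and uniformly in $t$,
\begin{equation}\label{Q}
\|\mathcal Q(Y)-\mathcal Q(Y')\|_{\DD_t}\ls\big(\|Y\|_{\UU_t}+\|Y'\|_{\UU_t}+\|\Psi_0-M\|_{\B^0(X)}\big)\|Y-Y'\|_{\UU_t}.
\end{equation}

A solution $Y$ with small norm and small data is unique. Indeed, let another solution $Y'$ agree with $Y$ up to time $t_0\ge0$. Then $\|Y'\|_{\UU_t}$ is still small for $t$ slightly larger than $t_0$. Apply Proposition \ref{prop:lin}(2) to $\F_0(Y-Y')=\mathcal Q(Y')-\mathcal Q(Y)$. Only the term $k=0$ is present, so \eqref{Q} gives $Y=Y'$ on $[0,t]$.

\subsection{Sufficiency of \eqref{S}}
Under \eqref{S}, $\F_0:\UU_\infty\to\DD_\infty$ is an isomorphism. The implicit function theorem gives a solution $Y$ that depends smoothly on the data, with $\|Y\|_{\UU_\infty}\ls\mathcal E_0$. Proposition \ref{prop:micro} and \eqref{untwist} yield \eqref{main}, the nonnegativity of $\Psi$, and the convergence of $\Psi-M^n$. Since $\p_tv\in L^1\B^{-1}$, $v(t)$ has a limit in $\B^{-1}$. The limit is zero, because $\nabla^2v\in L^1\B^{-1}$.

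For higher regularity we use the parameter trick of Angenent \cite{An}. The smooth solution map commutes with translations in $y$. Under the additional hypothesis, the translate of the data by $h$ is a $C^l$ function of $h$. Hence so is the translate of $(Y,Z,\Sigma)$. Thus $\nabla_y^j(Y,Z,\Sigma)$ belongs to the same spaces as $(Y,Z,\Sigma)$ for $j\le l$, and the chain rule gives the bounds on $u$.

If $l\ge3$, then $u,\nabla u,\nabla^2u$ and $\nabla\tau$ are continuous in time with values in $\B^0$. By the equation, so are $\p_tu$ and $\nabla\Pi$. The functions $\Phi$ and $\nabla_y\Phi$ solve parabolic systems in $(t,q)$ whose coefficients are continuous in $t$ and smooth in $q$, and whose quadratic term is controlled by \eqref{prod}. By interior regularity, for $t>0$ they are $C^1$ in $t$ and smooth in $q$, continuously in $y$. So the solution is classical.

\subsection{Necessity of \eqref{S}}
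Assume statement (2) of Theorem \ref{thm:main}, and take the data $(\epsilon v_0,M)$ with $\epsilon\to0$. We have $\nabla\Pi=\QQ(\lambda\dv\tau-u\cdot\nabla u)$. So \eqref{main} gives $\|Y\|_{\UU_\infty}\le C\epsilon\|v_0\|_{\B^{-1}}$. By \eqref{Q}, $\PP v/\epsilon$ solves \eqref{lin} with $g=O(\epsilon)$ in $L^1\B^{-1}$.

For $\re z>0$, let $f_\epsilon$ be the Laplace transform at $z$ of $-\Delta\PP v/\epsilon$. Then
\[
S(z,D)f_\epsilon=v_0+O(\epsilon)\ \text{ in }\B^{-1},\qquad\|f_\epsilon\|_{\B^{-1}}\le C\|v_0\|_{\B^{-1}},
\]
with $C$ independent of $z$. The same holds for complex $v_0$, by treating real and imaginary parts separately. Let $v_0$ be a Schwartz field with spectrum in $\{|\xi-\xi_0|<|\xi_0|/2\}$. Pairing with $v_0$ and letting $\epsilon\to0$, we get
\[
\|v_0\|_{L^2}^2\le C\|v_0\|_{L^p}\|S(z,D)^*v_0\|_{L^{p'}},
\]
with $C$ independent of $z$ and $\xi_0$.

Now take $v_0=\PP(ae^{i\xi_0\cdot y}\varphi(y/R))$, where $a\perp\xi_0$ and $\varphi\neq 0$ has smooth, compactly supported Fourier transform. Letting $R\to\infty$ gives $|a|\le C|S(z,\xi_0)^*a|$. In the direction $\xi_0$ the matrix $S$ is the scalar $z|\xi_0|^{-2}+\mu$, of modulus at least $\mu$. Hence \eqref{S} holds, and Theorem \ref{thm:main} is proved. \qed

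\subsection{Nonlinear instability}
We prove the first part of Theorem \ref{thm:unstable}, following the general scheme of Guo--Strauss \cite{GS}. Now $\sigma_*>0$. Put $\sigma=\frac34\sigma_*$ and $\beta=\frac54\sigma_*$, so that $\beta<2\sigma$. Choose a growing mode $(z_0,\xi_0)$ with $\re z_0>\sigma$. Choose a real divergence-free Schwartz field $v_0$ with spectrum in an annulus, whose Fourier transform at $\xi_0$ is not in the range of $S(z_0,\xi_0)$. Let $Y_L=(v_L,\varpi_L)=\F_0^{-1}(v_0,0,0)$.

We claim that $e^{-\sigma t}\|v_L(t)\|_{L^p}$ is unbounded. Since $\mathcal R(\xi)$ is smooth with values in $\mathcal W_\beta$, we have $\||y|^Nv_L(t)\|_{L^\infty}\le C_Ne^{\beta t}$ for every $N$. Moreover
\[
\|v_L\|_{L^1}\ls R^{3/p'}\|v_L\|_{L^p}+R^{3-N}\||y|^Nv_L\|_{L^\infty}\qquad(N>3).
\]
If the claim were false, taking $R=e^{\epsilon t}$ and $N$ large would give $\|v_L\|_{L^1}\ls e^{\sigma't}$ for every $\sigma'>\sigma$. The Fourier--Laplace transform $\tilde v$ of $v_L$ would then exist at $(z_0,\xi_0)$. There $|\xi_0|^2S\tilde v$ would equal the Fourier transform of $v_0$, contrary to the choice of $v_0$.

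So there are times $T_j\to\infty$ at which $e^{-\sigma t}\|v_L(t)\|_{L^p}$ attains its maximum over $[0,T_j]$. For a small $\delta_1>0$ put $\eps_j=\delta_1/\|v_L(T_j)\|_{L^p}$; then $\eps_j\to0$. Define
\[
\|Y\|_*=\sup_{t\le T_j}e^{\sigma(T_j-t)}\|Y\|_{\UU_t}.
\]
Since $v_L$ has spectrum in an annulus, $\|\eps_jY_L\|_*\le C\delta_1$. By Proposition \ref{prop:lin}(2), \eqref{Q} and $\sum_ke^{(\beta-2\sigma)k}<\infty$,
\[
\|\F_0^{-1}(\mathcal Q(Y)-\mathcal Q(Y'))\|_*\ls(\|Y\|_*+\|Y'\|_*)\|Y-Y'\|_*,
\]
uniformly in $j$. For $\delta_1$ small, the contraction principle solves $Y=\eps_jY_L-\F_0^{-1}\mathcal Q(Y)$, with $\|Y-\eps_jY_L\|_*\ls\delta_1^2$. Applying a smooth frequency cut-off equal to $1$ on the annulus, we obtain
\[
\|u(T_j)\|_{L^p}=\|v(T_j)\|_{L^p}\ge c\delta_1-C\delta_1^2=:\delta>0 . \qed
\]

\section{Verification of the Stability Condition}\label{sec:verify}

\subsection{Detailed balance}
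Under \eqref{db}, uniqueness shows that $M_\alpha=c_\alpha e^{-U_\alpha}$ with $k_1M_A=k_2M_B^2$. The operator $-\cL$ has a nonnegative self-adjoint realization in $L^2(M^{-1}\dd q)$, given by the form
\[
\sum_\alpha\int M_\alpha\Big|\nabla\frac{\psi_\alpha}{M_\alpha}\Big|^2+\int k_1M_A\Big|\frac{\psi_A}{M_A}-2\frac{\psi_B}{M_B}\Big|^2 .
\]
The form domain is contained in $V$, so the two realizations have the same resolvent on $\Theta\kappa$.

Let $\kappa=a\otimes\xi/|\xi|$ with $a\perp\xi$. Then $(\Theta\kappa)_\alpha=(\kappa q\cdot\nabla U_\alpha)M_\alpha$, and so
\[
\re\big(\bar a\cdot\widehat G(z,\xi)a\big)=\re\agl{(z-\cL)^{-1}\Theta\kappa,\Theta\kappa}_{L^2(M^{-1})}\ge0\qquad(\re z>0).
\]
Hence $|S^{-1}|\le1/\mu$. This proves Theorem \ref{thm:stable}(1).

\subsection{Hookean springs with constant rates}
When $U_\alpha$ and $k_i$ are radial, so is $M$, by uniqueness. Rotation invariance then gives $G(t,\xi)=G(t)P_\xi$, with the scalar kernel
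\begin{equation}\label{scalar}
G(t)=\tau_{12}(e^{t\cL}\psi_0),\qquad\psi_0=-q_2\p_1M .
\end{equation}
To prove Theorem \ref{thm:stable}(2), it suffices to show that $\re\widehat G(i\omega)>0$ for $\omega\ge0$. Indeed, conjugation and the maximum principle then give $\re\widehat G\ge0$ in the right half-plane, so that $|S^{-1}|\le1/\mu$.

After rescaling $q$ and $t$, we may assume that $H=(H_A,H_B)=(1,b)$ with $\frac12\le b\le2$. We use the variable $s=|q|^2/2$, denote $\p_s$ by a prime, and write $D_N=2s\p_s+N$. Put
\[
P=2M_A,\quad Q=M_B,\quad k=k_1,\quad f=2k_2Q^2,\quad\gamma=4k_2Q .
\]
These are smooth functions on $[0,\infty)$, and $P,Q$ decay exponentially with all their derivatives. On radial functions, $L$ acts as $D_3(\p_s+H_\alpha)$. So the stationary equations read
\begin{equation}\label{J0}
J_0:=-(P'+P)=Q'+bQ,\qquad D_3J_0=f-kP .
\end{equation}
Let $(\pi_A,\pi_B)=-(P',Q')$, $R_A=k\pi_A$, $R_B=\gamma\pi_B$ and $\ell=\pi_B/Q$. Differentiating \eqref{J0} gives
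\begin{equation}\label{J1}
J:=-J_0'=-(\pi_A'+\pi_A)=\pi_B'+b\pi_B,\qquad D_5J=R_B-R_A .
\end{equation}

\head{Bounds on the stationary flux}

\begin{lemma}\label{lem:ode}
Let $\phi,X_1,X_2$ be smooth on $[0,\infty)$ and decay exponentially with their derivatives.
\begin{enumerate}
\item If $D_N(\phi'+c\phi)<0$ wherever $\phi<0$, then $\phi\ge0$.
\item Let $D_N\phi=X_2-X_1$, with $X_i>0$, $X_1'\le-X_1$, $X_2'\ge-\beta X_2$ and $\beta\ge1$. Then
\[
2s^{N/2}\phi\le\min\{e^sX_1,\ \beta^{-N/2}e^{\beta s}X_2\}\int_s^{\beta s}t^{N/2-1}e^{-t}\dd t .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use $s^{N/2-1}D_Ng=(2s^{N/2}g)'$. For (1), integrate over a component of $\{\phi<0\}$. The boundary terms are nonnegative, which is a contradiction.

For (2), fix $s$ and put $I(s)=\int_0^st^{N/2-1}e^{-t}\dd t$. The function
\[
t\mapsto X_2(t)-X_2(s)e^{-\beta(t-s)}-X_1(t)+X_1(s)e^{-(t-s)}
\]
is nonpositive for $t<s$ and nonnegative for $t>s$. Multiply it by $(1_{t<s}-a)t^{N/2-1}$, where $0\le a\le1$, and integrate. This gives
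\[
2s^{N/2}\phi(s)\le\beta^{-N/2}e^{\beta s}X_2(s)\big(I(\beta s)-aI(\infty)\big)-e^sX_1(s)\big(I(s)-aI(\infty)\big).
\]
Choose $aI(\infty)=I(\beta s)$, and then $aI(\infty)=I(s)$.
\end{proof}

\begin{lemma}\label{lem:flux}
We have $\pi_\alpha>0$ and $J\ge0$. With $d_\alpha=J/\pi_\alpha$,
\begin{gather}
2sJ(d_A+d_B)\le5(R_A+R_B),\label{flux1}\\
\int_0^\infty J(d_A+d_B)s^{5/2}\dd s\le(2b-1)\int_0^\infty Js^{5/2}\dd s .\label{flux2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: signs.} From \eqref{J0},
\[
D_5(J_0'+J_0)=(2+k+\gamma)J_0-(2b-1)f .
\]
So $J_0\ge0$ by Lemma \ref{lem:ode}(1). Hence $\pi_A=P+J_0>0$ and $\ell=b-J_0/Q\le b$. The same lemma applied to $D_5(\pi_B'+b\pi_B)=\gamma\pi_B-k\pi_A$ gives $\pi_B\ge0$. At a zero of $\pi_B$ the left side of this equation would be nonnegative and the right side negative. So $\pi_B>0$.

Next we show that $\ell\ge1-b$. Only $b<1$ needs proof. Apply Lemma \ref{lem:ode}(2) with $N=3$, $X_1=kP$, $X_2=f$ and $\beta=2b$. By convexity of $b\mapsto(2b)^{3/2}$,
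\[
J_0\le\tfrac13\big((2b)^{3/2}-1\big)kP\le\tfrac13(4b-2)kP .
\]
Since $P\le P(0)e^{-s}$ and $Q\ge Q(0)e^{-bs}$, we have $\ell\to b$ at infinity. So $\ell$ attains its minimum, possibly at $s=0$. Insert $J=\ell'Q+\ell J_0$ in \eqref{J1}. At the minimum we get
\[
\ell(f-kP+2J_0)\le2f\ell-k(P+J_0),\qquad f-kP=(3-2s\ell)J_0\le3J_0 .
\]
Thus $kP(1-2\ell)\le\ell(f-kP-2J_0)\le\ell J_0$. It follows that $\ell\ge\frac3{4(1+b)}\ge1-b$.

Finally, $\gamma'=-\ell\gamma$ and \eqref{J1} give
\[
D_7(J'+J)=(2+k+\gamma)J-(\ell+b-1)R_B .
\]
Hence $J\ge0$.

\emph{Step 2: the bound $sJ\le R_A+R_B$.} We have $R_A'\le-R_A$ and $R_B'\ge-2bR_B\ge-4R_B$. By Lemma \ref{lem:ode}(2) with $N=5$ and $\beta=4$, it suffices to prove
\[
\Xi(s):=2s^{3/2}(e^{-s}+32e^{-4s})-\int_s^{4s}t^{3/2}e^{-t}\dd t\ge0 .
\]
For $s\le1$ the integral is at most $s^{3/2}e^{4-4s}\int_1^4t^{3/2}e^{-t}\dd t$. This suffices, since the last integral is less than $1$ and $e^4<64$. For $s\ge2$ the integral is at most
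\[
s^{3/2}e^{-s}\Big(1+\frac3{2s}+\frac3{4s^2}\Big)\le2s^{3/2}e^{-s}.
\]
On $[1,2]$ we have $\Xi'=s^{1/2}e^{-s}[3-s-96(3s-1)e^{-3s}]$. The ratio $96(3s-1)e^{-3s}/(3-s)$ decreases there, and equals $480e^{-6}>1$ at $s=2$. So $\Xi'<0$ and $\Xi\ge\Xi(2)\ge0$ on $[1,2]$.

\emph{Step 3: Riccati inequalities.} By \eqref{J1},
\begin{equation}\label{ric}
2sd_A'>2sd_A(1+d_A)-5d_A-k,\qquad2sd_B'<2sd_B(b-d_B)-5d_B+\gamma .
\end{equation}
Put $\zeta=\sqrt s\,d_A$ and
\[
W_A=2sd_A^2+(2s-4)d_A-k=\zeta\big(2\zeta+2\sqrt s-4/\sqrt s\big)-k .
\]
The first inequality in \eqref{ric} says that $2\sqrt s\,\zeta'>W_A$. If $W_A>0$ at some point, then $\zeta$ and $W_A$ increase from that point on. For large $s$ we then get $\sqrt s\,\zeta'\ge\zeta^2$, so $\zeta$ blows up at a finite value of $s$. Hence $W_A\le0$.

Put $\Gamma=2sd_B-3bs+4$ and $W_B=d_B\Gamma-\gamma$. By \eqref{ric}, $W_B(0)<0$. At a first zero of $W_B$ we would have $d_B,\Gamma>0$, and \eqref{ric} would give $2sd_B'<-(1+bs)d_B$. Using $-\gamma'\le b\gamma=bd_B\Gamma$, we would get
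\[
\frac{W_B'}{d_B}<-\frac{1+bs}{2s}(\Gamma+2sd_B)+2d_B-3b+b\Gamma=\frac b2-\frac2s-\frac32b^2s<0 .
\]
This is impossible, so $W_B<0$. Multiplying $W_\alpha\le0$ by $\pi_\alpha$ and adding, we obtain
\[
2sJ(d_A+d_B)\le R_A+R_B+(3b-2)sJ .
\]
With Step 2 and $b\le2$, this gives \eqref{flux1}.

\emph{Step 4: entropy production.} Let $E=\ln(R_A/R_B)$. Then $E'=\ell+b-1-d_A-d_B$. By \eqref{J1},
\[
\int_0^r2s^{5/2}JE'\dd s=\int_0^r(R_A-R_B)E\,s^{3/2}\dd s+2r^{5/2}J(r)E(r).
\]
The integral on the right is nonnegative. For $r\ge3$, the bound $W_A\le0$ gives $J\le R_A$, and so $JE\ge-R_B$. Letting $r\to\infty$ and using $\ell\le b$ proves \eqref{flux2}.
\end{proof}

\head{The resolvent problem}
For pairs of functions of $s$, define
\begin{align*}
(\K\phi)_A&=-2s\phi_A''-(7-2s)\phi_A'+2\phi_A+k(\phi_A-\phi_B),\\
(\K\phi)_B&=-2s\phi_B''-(7-2bs)\phi_B'+2b\phi_B+\gamma(\phi_B-\phi_A).
\end{align*}
The operator $-\K$ is the radial part of two Ornstein--Uhlenbeck generators on $\R^7$, coupled by bounded switching rates and killed at the rates $2H_\alpha$. Put $\Lambda=\min\{1,b\}$. Then $e^{-t\K}$ is a positive semigroup on bounded continuous functions, with norm at most $e^{-2\Lambda t}$, and $\K1=2H$.

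Let $\sigma=(\frac12,b)$. For $\re z\ge0$, the function $\phi=(z+\K)^{-1}\sigma$ is bounded and smooth. By interior estimates its derivatives grow at most polynomially. This justifies the integrations by parts below.

From now on in this subsection, $\int$ is taken with respect to $c\,s^{5/2}\dd s$, and
\[
\agl{\phi,\chi}=\sum_\alpha\int\pi_\alpha\phi_\alpha\bar\chi_\alpha .
\]
The constant $c$ is chosen so that $\agl{1,1}=1$. If $\cL^*$ is the formal Lebesgue adjoint of $\cL$, a direct computation gives
\[
(z-\cL^*)\big(q_1q_2(2\phi_A,\phi_B)\big)=q_1q_2(1,b).
\]
Also $\psi_0=q_1q_2(\pi_A/2,\pi_B)$. Hence, up to a positive factor that we drop,
\begin{equation}\label{rep}
\widehat G(z)=\agl{(z+\K)^{-1}\sigma,1},\qquad G(t)=\agl{e^{-t\K}\sigma,1}.
\end{equation}

Let $\theta=\int\pi_B\in(0,1)$ and $\varsigma=\theta(1-\theta)$, and put
\[
\bar H=\agl{H,1}=1-\theta+b\theta,\qquad\bar\sigma=\agl{\sigma,1}=\tfrac12(1-\theta)+b\theta,\qquad e=(0,1)-\theta .
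\]
Then $\agl{e,1}=0$ and $\|e\|^2=\varsigma$.

\begin{lemma}\label{lem:sector}
Let $c_0=\sqrt{5/2}$ and $h=H+(d_A,-d_B)$. For smooth $\chi$ with derivatives of polynomial growth,
\begin{gather}
|\im\agl{\K\chi,\chi}|\le c_0\big(\re\agl{\K\chi,\chi}-\Lambda\|\chi\|^2\big),\label{sector}\\
\agl{\K\chi,1}=2\agl{\chi,h},\qquad\|h-\bar H\|^2\le b^2\varsigma .\label{var}
\end{gather}
\end{lemma}

\begin{proof}
Put $\mathfrak d=\chi_A-\chi_B$ and $\Omega_\alpha=\chi_\alpha+2s\chi_\alpha'$. Integrating by parts and using \eqref{J1}, we find
\begin{multline*}
\agl{\K\chi,\chi}=\sum_\alpha\int\pi_\alpha\big(2s|\chi_\alpha'|^2+2H_\alpha|\chi_\alpha|^2\big)+\int J\big(|\chi_A|^2-|\chi_B|^2\big)\\
+\frac12\int(R_A+R_B)|\mathfrak d|^2+i\im\int J\,\mathfrak d\,\overline{(\Omega_A+\Omega_B)} .
\end{multline*}
One more integration by parts turns the real part into
\[
\sum_\alpha\int\pi_\alpha\Big(\frac{|\Omega_\alpha|^2}{2s}+\Big(H_\alpha+\frac2s\Big)|\chi_\alpha|^2\Big)+\frac12\int(R_A+R_B)|\mathfrak d|^2 .
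\]
By the Cauchy--Schwarz inequality and \eqref{flux1}, pointwise,
\[
J|\mathfrak d|\,|\Omega_A+\Omega_B|\le\Big(5(R_A+R_B)|\mathfrak d|^2\sum_\alpha\frac{\pi_\alpha|\Omega_\alpha|^2}{2s}\Big)^{1/2}
\le c_0\Big(\frac{R_A+R_B}2|\mathfrak d|^2+\sum_\alpha\frac{\pi_\alpha|\Omega_\alpha|^2}{2s}\Big).
\]
This proves \eqref{sector}.

In the same way, $\agl{\K\chi,1}=2\agl{\chi,H}+2\int J\mathfrak d=2\agl{\chi,h}$. Let $d=(d_A,-d_B)$ and $j=\int J$. Then $\agl{d,e}=-j$, and $\|d\|^2\le(2b-1)j$ by \eqref{flux2}. So $j^2\le(2b-1)j\varsigma$, that is, $j\le(2b-1)\varsigma$. Since $h-\bar H=(b-1)e+d$,
\[
\|h-\bar H\|^2\le(b-1)^2\varsigma-2(b-1)j+(2b-1)j\le b^2\varsigma .\qedhere
\]
\end{proof}

\head{Low frequencies}
Let $0\le\omega\le2\Lambda$ and $g(t)=\agl{e^{-t\K}1,1}\le e^{-2\Lambda t}$. We have $-g'=\agl{e^{-t\K}2H,1}$ and $\frac14\le\sigma_\alpha/(2H_\alpha)\le\frac12$. By positivity, $0\le-g'/4\le G\le-g'/2$. With $t_0=\pi/(4\Lambda)$, integration by parts gives
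\begin{align*}
\re\widehat G(i\omega)&\ge\frac14\int_0^{t_0}(-g')\cos(2\Lambda t)\dd t-\frac12g(t_0)\\
&\ge\frac14\Big(1-\int_0^{\pi/2}e^{-t}\sin t\dd t\Big)-\frac12e^{-\pi/2}=\frac{1-3e^{-\pi/2}}8>0 .
\end{align*}

\head{High frequencies}
By continuity, it remains to exclude $\widehat G(i\omega)=-i\zeta$ with $\zeta\in\R$ and $\omega\ge2\Lambda$. In that case \eqref{rep} gives $(i\omega+\K)^{-1}\sigma=-i\zeta+\chi$ with $\agl{\chi,1}=0$. Testing the equation with $1$ and with $\chi$, we obtain
\begin{gather}
2\agl{\chi,h-\bar H}=\bar\sigma-\omega\zeta+2i\bar H\zeta,\label{t1}\\
i\omega\|\chi\|^2+\agl{\K\chi,\chi}=\big(b-\tfrac12+2i(b-1)\zeta\big)\agl{e,\chi}.\label{t2}
\end{gather}
Denote the left side of \eqref{t2} by $\mathcal Y$. By \eqref{sector},
\[
\sqrt{7/2}\,|\mathcal Y|\ge\im\mathcal Y+c_0\re\mathcal Y\ge(\omega+c_0\Lambda)\|\chi\|^2 .
\]
This bounds $\|\chi\|$. Inserting the bound and \eqref{var} into \eqref{t1} gives
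\[
N:=(\bar\sigma-\omega\zeta)^2+4\bar H^2\zeta^2\le\frac{14b^2\varsigma^2}{(\omega+c_0\Lambda)^2}\Big(\big(b-\tfrac12\big)^2+4(b-1)^2\zeta^2\Big).
\]
On the other hand, $N\ge4\bar H^2\zeta^2$. Minimizing in $\zeta$ also gives $N\ge4\bar H^2\bar\sigma^2/(\omega^2+4\bar H^2)>0$. Therefore
\begin{equation}\label{final}
(\omega+c_0\Lambda)^2\le14b^2\varsigma^2\left(\frac{(b-\frac12)^2\omega^2}{(2\bar\sigma\bar H)^2}+\frac{(2b-1)^2}{(2\bar\sigma)^2}+\frac{(b-1)^2}{\bar H^2}\right).
\end{equation}
The Cauchy--Schwarz inequality gives
\[
2\bar\sigma\bar H\ge(1+\sqrt2)^2b\varsigma,\qquad2\bar\sigma\ge(1+\sqrt{2b})^2\varsigma,\qquad\bar H\ge(1+\sqrt b)^2\varsigma .
\]
Recall that $\frac12\le b\le2$ and $b\le2\Lambda$, and note that $(1+\sqrt2)^4>33$. So the right side of \eqref{final} is at most
\[
\frac{14\cdot\frac94}{33}\,\omega^2+14b^2\Big(\frac19+\frac1{33}\Big)\le\omega^2+8\Lambda^2 .
\]
For $\omega\ge2\Lambda$ the left side is at least $\omega^2+(4c_0+\frac52)\Lambda^2>\omega^2+8\Lambda^2$. This contradiction proves Theorem \ref{thm:stable}(2). \qed

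\subsection{Examples with growing modes}
We work with radial coefficients and the kernel \eqref{scalar}.

\begin{lemma}\label{lem:grow}
Suppose that $G(0)<0$, or that $G(0)>0$ and $G'(0)>0$. Then there is a growing mode whenever $\lambda/\mu$ is large.
\end{lemma}

\begin{proof}
We first find $z_0$ with $\re z_0>0$ and $z_0/\widehat G(z_0)<0$. If $G(0)<0$, any large real $z_0$ will do. In the other case put $g=G'(0)/G(0)>0$. Integration by parts gives
\[
G(0)\,z/\widehat G(z)=z^2-gz+O(1)\qquad(|z|\to\infty,\ \re z\ge0).
\]
For large $\omega$, the real part is negative on the segment from $i\omega$ to $g+i\omega$, and the imaginary part changes sign there. This gives $z_0$.

Thus $az+\widehat G(z)$ vanishes at $z_0$ for some $a>0$. By Rouch\'e's theorem, $az+\mu/\lambda+\widehat G(z)$ has a zero near $z_0$ when $\mu/\lambda$ is small. Take $|\xi|^{-2}=\lambda a$.
\end{proof}

\head{Proof of Theorem \ref{thm:unstable}(1)}
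Here $G(0)=\sum_\alpha H_\alpha\int q_2^2M_\alpha\dd q>0$. Applying $q_2\p_1$ to $\N(M)=0$ gives
\[
\cL\psi_0=-2\p_1\p_2M+\nu\,(q_2\p_1k_1)M_A .
\]
Hence
\[
G'(0)=-2\sum_\alpha H_\alpha\int M_\alpha\dd q+K(2H_B-H_A)\int\frac{q_1^2q_2^2}{|q|}k'(|q|)M_A\dd q .
\]
The first term is bounded independently of $K$. The second is at least $K\int\varphi M_A\dd q$ for some fixed nonzero $0\le\varphi\in C_c^\infty$. By Lemma \ref{lem:grow}, it suffices to bound $\int\varphi M_A\dd q$ from below as $K\to\infty$.

The total radial flux vanishes. So $\mathcal C=2M_A+M_B$ satisfies
\[
-\max H_\alpha\le\p_s\ln\mathcal C\le-\min H_\alpha,\qquad s=|q|^2/2 .
\]
Since $\int\mathcal C\dd q=\bar n$, the function $\mathcal C$ is bounded below on compact sets, uniformly in $K$. Testing the equation for $M_A$ with $\varphi$ gives $\int\varphi(kM_A-M_B^2)\dd q=O(1/K)$. If $\int\varphi M_A\dd q\to0$ along a sequence $K\to\infty$, then $\int\varphi M_B^2\dd q\to0$ too. Hence $\int\varphi\,\mathcal C\dd q\to0$, a contradiction. \qed

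\head{Proof of Theorem \ref{thm:unstable}(2)}
We prescribe $M$ and then construct the potentials. Let $\rho=|q|$; primes now denote $\p_\rho$. Choose a smooth radial function $\varphi$ that equals $1$ for large $\rho$, vanishes exactly on $\frac14\le\rho\le\frac12$, and satisfies
\[
\int_0^{1/4}\rho^2e^{-\rho^2}\varphi^2\dd\rho=\frac14,\qquad\int_0^\infty\rho^2e^{-\rho^2}(\varphi^2-1)\dd\rho=0 .
\]
This is possible because $\int_0^\infty\rho^2e^{-\rho^2}\dd\rho=\sqrt\pi/4>1/4$. For $0<\epsilon<\frac12$ put
\[
m_\epsilon=\epsilon+(1-\epsilon)\varphi^2,\qquad M_B=c\,e^{-\rho^2/2},\qquad M_A=\frac{k_2}{k_1}m_\epsilon M_B^2 .
\]
The mass does not depend on $\epsilon$, and we choose $c>0$ so that it equals $\bar n$. Let
\[
r=k_1M_A-k_2M_B^2=(1-\epsilon)k_2M_B^2(\varphi^2-1),\qquad j(\rho)=\rho^{-2}\int_0^\rho r(t)\,t^2\dd t .
\]
The field $jq/\rho$ is smooth and compactly supported, and its divergence is $r$. Define the potentials by
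\[
U_A'=\frac{j-M_A'}{M_A},\qquad U_B'=\frac{-2j-M_B'}{M_B}.
\]
Then $\N(M)=0$, and $U_A'=2U_B'=2\rho$ outside a ball. In particular \eqref{asmp} holds. Moreover,
\[
\frac{15}{4\pi}G(0)=-\sum_\alpha\int_0^\infty\rho^4U_\alpha'M_\alpha'\dd\rho=\sum_\alpha\int_0^\infty\rho^4\frac{(M_\alpha')^2}{M_\alpha}\dd\rho+\int_0^\infty(\rho^4j)'\ln m_\epsilon\dd\rho .
\]
The first sum on the right is bounded uniformly in $\epsilon$, since $(m_\epsilon')^2/m_\epsilon\le4(\varphi')^2$. The function $j/(1-\epsilon)$ is independent of $\epsilon$, and on $[\frac14,\frac12]$,
\[
(\rho^4j)'=2\rho\cdot\rho^2j+\rho^4r\ge(1-\epsilon)k_2c^2\rho\Big(\frac12-\frac53\rho^3\Big)>0 .
\]
On this interval $\ln m_\epsilon=\ln\epsilon$. Furthermore, $\ln m_\epsilon$ is uniformly bounded above, and it is uniformly bounded outside any neighbourhood of the interval. Hence $G(0)\to-\infty$ as $\epsilon\to0$. Lemma \ref{lem:grow} completes the proof of Theorem \ref{thm:unstable}. \qed

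\begin{thebibliography}{99}

\bibitem{An} S.~B. Angenent, Nonlinear analytic semiflows, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{115} (1990), 91--107.

\bibitem{BCD} H.~Bahouri, J.-Y. Chemin, and R.~Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, Heidelberg, 2011.

\bibitem{CM} J.-Y. Chemin and N.~Masmoudi, About lifespan of regular solutions of equations related to viscoelastic fluids, \emph{SIAM J. Math. Anal.} \textbf{33} (2001), 84--112.

\bibitem{CHKO} M.~Chipot, D.~Hilhorst, D.~Kinderlehrer, and M.~Olech, Contraction in $L^1$ and large time behavior for a system arising in chemical reactions and molecular motors, arXiv:0808.0250.

\bibitem{DM} R.~Danchin and P.~B. Mucha, A Lagrangian approach for the incompressible Navier--Stokes equations with variable density, \emph{Comm. Pure Appl. Math.} \textbf{65} (2012), 1458--1480.

\bibitem{DLY} W.~Deng, W.~Luo, and Z.~Yin, Global strong solutions and large time behavior to a micro-macro model for compressible polymeric fluids near equilibrium, arXiv:2201.08655.

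\bibitem{GLS} G.~Gripenberg, S.-O. Londen, and O.~Staffans, \emph{Volterra integral and functional equations}, Cambridge University Press, Cambridge, 1990.

\bibitem{GS} Y.~Guo and W.~A. Strauss, Instability of periodic BGK equilibria, \emph{Comm. Pure Appl. Math.} \textbf{48} (1995), 861--894.

\bibitem{JLZ} N.~Jiang, Y.~Liu, and T.-F. Zhang, Global classical solutions to a compressible model for micro-macro polymeric fluids near equilibrium, \emph{SIAM J. Math. Anal.} \textbf{50} (2018), 4149--4179.

\bibitem{Jo} D.~D. Joseph, Slow motion and viscometric motion; stability and bifurcation of the rest state of a simple fluid, \emph{Arch. Ration. Mech. Anal.} \textbf{56} (1974/75), 99--157.

\bibitem{LLZ} F.-H. Lin, C.~Liu, and P.~Zhang, On a micro-macro model for polymeric fluids near equilibrium, \emph{Comm. Pure Appl. Math.} \textbf{60} (2007), 838--866.

\bibitem{LWZ} C.~Liu, Y.~Wang, and T.-F. Zhang, Global existence of classical solutions for a reactive polymeric fluid near equilibrium, arXiv:2101.11455.

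\bibitem{LY} W.~Luo and Z.~Yin, Well-posedness for the FENE dumbbell model of polymetric flows in Besov spaces, arXiv:1406.3691.

\bibitem{MV} C.~Mouhot and C.~Villani, On Landau damping, \emph{Acta Math.} \textbf{207} (2011), 29--201.

\bibitem{Ou} E.~M. Ouhabaz, \emph{Analysis of heat equations on domains}, Princeton University Press, Princeton, 2005.

\bibitem{Sl} M.~Slemrod, A hereditary partial differential equation with applications in the theory of simple fluids, \emph{Arch. Ration. Mech. Anal.} \textbf{62} (1976), 303--321.

\bibitem{VCM} P.~A. Vasquez, G.~H. McKinley, and L.~P. Cook, A network scission model for wormlike micellar solutions: I. Model formulation and viscometric flow predictions, \emph{J. Non-Newton. Fluid Mech.} \textbf{144} (2007), 122--139.

\bibitem{WZL} Y.~Wang, T.-F. Zhang, and C.~Liu, A two species micro-macro model of wormlike micellar solutions and its maximum entropy closure approximations: An energetic variational approach, \emph{J. Non-Newton. Fluid Mech.} \textbf{293} (2021), 104559.

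\end{thebibliography}

\end{document}
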